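# AGING IN THE RANDOM HOPPING TIME DYNAMICS OF THE REM: A SHORT PROOF OF THE ARCSINE LAW

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short, self-contained proof of Gayrard's aging theorem for the random hopping time dynamics of the REM on short, intermediate and extreme scales. The critical temperature line and the almost sure statements are included. We observe the dynamics at an independent exponential time, where its law solves a linear equation. An energy estimate, valid in every landscape, compares the solution with the explicit one for the complete graph, and the arcsine law then appears as an elementary integral. No limit theorem for the clock process is used, and the hypercube enters only through its spectral decomposition.

## 1. Introduction.

### 1.1. The model.

In [G], Gayrard determined the time scales and temperatures at which the random hopping time dynamics of the Random Energy Model (REM) ages according to the arcsine law. This paper has two aims:

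1) to prove the main theorem of [G], in its whole range, by one elementary argument;

2) to express the link between this dynamics and Bouchaud's trap model on the complete graph as a finite volume inequality.

Let $\mathcal V_n=\{-1,1\}^n$, let $\pi_n$ be the uniform measure on $\mathcal V_n$, and write $\langle f\rangle=2^{-n}\sum_x f(x)$. Fix $\beta>0$. The landscape is
$$\tau_n(x)=\exp(-\beta\sqrt n\,H_n(x)),\qquad x\in\mathcal V_n,$$
where, for each $n$, the $H_n(x)$ are independent standard Gaussian variables. All landscapes live on one probability space, with probability $\mathbb P$ and expectation $\mathbb E$. Nothing is assumed about their joint law for different $n$.

Given the landscape, $X_n$ is the Markov process that starts from $\pi_n$ and jumps from $x$ to each of its $n$ neighbours at rate $1/(n\tau_n(x))$. Its law and expectation are denoted by $\mathcal P$ and $\mathcal E$. For a time scale $r_n>0$ put $\gamma_n=\tau_n/r_n$. The correlation function of [G] is
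$$
\mathcal C_n(t,s)=\mathcal P\big(X_n\text{ has no jump in }(r_nt,\,r_n(t+s))\big)
=\mathcal E\,e^{-s/\gamma_n(X_n(r_nt))},
\tag{1.1}
$$
where the second expression follows from the Markov property. The generalized arcsine distribution function is
$$
\mathrm{Asl}_\alpha(u)=\frac{\sin\pi\alpha}{\pi}\int_0^u x^{\alpha-1}(1-x)^{-\alpha}\,dx,\qquad 0<\alpha<1 .
$$
To treat the boundary cases together with the others, we set $\mathrm{Asl}_0\equiv1$, and $\mathrm{Asl}_\alpha\equiv0$ for $\alpha\ge1$.

### 1.2. Limits of the correlation function.

Put $b_n=1/\mathbb P(\tau_n(x)\ge r_n)$.

**Definition 1.1.** Suppose that $b_n\to\infty$ and that $\varepsilon=\lim_n \log b_n/(n\log 2)$ exists. The scale $r_n$ is

(i) *short* if $\varepsilon=0$;

(ii) *intermediate* if $0<\varepsilon\le1$ and $b_n/2^n\to0$;

(iii) *extreme* if $b_n/2^n\to\varepsilon'\in(0,1]$, in which case $\varepsilon=1$.

**Theorem 1.2** ([G, Theorem 1.2]). *Let $\alpha=\sqrt{2\varepsilon\log 2}/\beta$.*

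*(i) On a short scale, $\mathbb P$-almost surely, $\mathcal C_n(t,\rho t)\to1$ for all $t,\rho>0$.*

*(ii) On an intermediate scale, for all $t,\rho>0$,*
$$
\lim_{n\to\infty}\mathcal C_n(t,\rho t)=
\begin{cases}\mathrm{Asl}_\alpha\big(\frac1{1+\rho}\big)&\text{if }\alpha<1,\\ 0&\text{if }\alpha\ge1,\end{cases}
\tag{1.2}
$$
*in $\mathbb P$-probability. If $(b_n\log n)/2^n\to0$, then $\mathbb P$-almost surely (1.2) holds for all $t,\rho>0$.*

*(iii) On an extreme scale with $\beta>\sqrt{2\log2}$, for all $t,s>0$, $\mathcal C_n(t,s)$ converges in law to a random variable $\mathcal C_\infty(t,s)$. For all $\rho,\delta>0$,*
$$
\lim_{t\to0}\limsup_{n\to\infty}\mathbb P\Big(\big|\mathcal C_n(t,\rho t)-\mathrm{Asl}_\alpha\big(\tfrac1{1+\rho}\big)\big|>\delta\Big)=0,
\tag{1.3}
$$
*and $\mathcal C_\infty(t,\rho t)\to\mathrm{Asl}_\alpha(\frac1{1+\rho})$ in probability as $t\to0$.*

**Remark:** Assertion (iii) spells out the iterated limit of [G], whose inner limit is also taken in law (see Section 6.3 there). The value $t=0$, formally allowed in [G], has to be left out of (1.2) because the interval in (1.1) is then empty. The lower bound on $r_n$ assumed in [G] for (i), and the restriction $\alpha\le1$ in (ii), are not needed.

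Several proofs of this theorem, or of parts of it, are known. Ben Arous, Bovier and Gayrard [BBG] treated a discrete time version on extreme scales by metastability and renewal methods. Ben Arous and Černý [BC], and then Černý and Gayrard [CG], treated intermediate scales with $\varepsilon<1$. They used potential theory on the cube to show that the clock process, that is, the sequence of jump times, converges to a stable subordinator. Černý [C] gave a shorter proof of aging by adapting the method of [BBC], which conditions on the jump chain and averages over the energies. On extreme scales, Fontes and Lima [FL] proved convergence to the K-process of [FM], starting from an estimate on entrance laws in the cube.

The proof in [G] rests on the Durrett–Resnick criterion for sums of dependent variables and on the Dynkin–Lamperti theorem. Gayrard and Hartung [GH] developed it further. They state the almost sure arcsine law under the condition $\sum_n b_n/2^n<\infty$. They also treat $\alpha>1$, note that (i) holds on subexponential scales in general, and find the rate of decay on part of the critical line $\alpha=1$.

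These works also prove limit theorems for processes, which we do not reprove. What is new here is the proof of Theorem 1.2, which needs none of them.

### 1.3. The dynamics at an exponential time.

Let $P$ be the transition matrix of the jump chain, the simple random walk on $\mathcal V_n$. It is symmetric and irreducible. We can therefore define a symmetric matrix $K$ by
$$
K1=0,\qquad Kg=(I-P)^{-1}g-g\quad\text{if }\langle g\rangle=0,
\tag{1.4}
$$
the inverse being taken within the functions of mean zero. For $\lambda,s,v>0$ set
$$
q_\lambda(v)=\frac{\lambda v}{1+\lambda v},\qquad \varphi_s(v)=e^{-s/v}.
$$
When $n,\lambda,s$ are understood we write $q(x)=q_\lambda(\gamma_n(x))$ and $\varphi(x)=\varphi_s(\gamma_n(x))$. We omit $x$ from expectations that do not depend on it, as in $\mathbb Eq$.

**Proposition 1.3.** *Let $T$ be an exponential variable of rate $\lambda$, independent of $X_n$, and let $f$ be the density of the law of $X_n(r_nT)$ with respect to $\pi_n$. For every $n$ and every landscape,*
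$$
\frac12\Big\langle\Big|f-\frac q{\langle q\rangle}\Big|\Big\rangle\le
\left(\frac{\langle q\,(Kq)^2\rangle}{\langle q\rangle}\right)^{1/2}.
\tag{1.5}
$$

The left side is a total variation distance. On the complete graph with loops one has $K=0$ and $f=q/\langle q\rangle$. Thus (1.5) compares the REM dynamics with Bouchaud's model in the same landscape.

The arcsine limits in Theorem 1.2 all come from the next statement. It involves the scale only through
$$
\alpha_n=\frac{\log r_n}{\beta^2n}\qquad\text{and}\qquad M_n=\frac{2^n}{b_n},
$$
the latter being the mean number of traps deeper than $r_n$.

**Proposition 1.4.** *Let $n\to\infty$ along any subsequence, and suppose that $\alpha_n\to\alpha\in[0,\infty)$ and $M_n\to\infty$. Then, for all $t,s>0$,*
$$
\mathcal C_n(t,s)\to\mathrm{Asl}_\alpha\big(\tfrac t{t+s}\big)
\tag{1.6}
$$
*in $\mathbb P$-probability. If moreover*
$$
\sum_n e^{-cM_n}<\infty\quad\text{for every }c>0,
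\tag{1.7}
$$
*then $\mathbb P$-almost surely (1.6) holds for all $t,s>0$.*

Each of the conditions for almost sure convergence in [G] and [GH] implies (1.7).

### 1.4. Tools and plan of the proof.

For a bounded function $c$ write $\hat c(\lambda)=\int_0^\infty\lambda e^{-\lambda t}c(t)\,dt$, and let $\hat{\mathcal C}_n(\lambda,s)$ be this transform of $\mathcal C_n(\cdot,s)$. By (1.1), $\hat{\mathcal C}_n(\lambda,s)=\langle f\varphi\rangle$. We justify the chain
$$
\hat{\mathcal C}_n(\lambda,s)\approx\frac{\langle q\varphi\rangle}{\langle q\rangle}
\approx\frac{\mathbb E[q\varphi]}{\mathbb Eq}\longrightarrow
\int_0^\infty\lambda e^{-\lambda t}\,\mathrm{Asl}_\alpha\big(\tfrac t{t+s}\big)\,dt
$$
and then invert the transform. The first step is Proposition 1.3 together with one moment bound. The second is a law of large numbers for bounded independent variables. The third is a computation with the lognormal density.

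The exponential time and the formula $q/\langle q\rangle$ for the complete graph are due to Bouchaud and Dean [BD]. Bovier and Faggionato [BF] analysed that model rigorously by spectral and Laplace methods. The matrix $K$ is a variant of the fundamental matrix of the chain (see [AF]), and the proof of (1.5) adapts the classical energy argument for equilibrium measures. The inversion uses Karamata's device of polynomial approximation. To our knowledge, inequality (1.5) and its use for aging are new.

Only textbook results are quoted: the inequalities of Bernstein and Hoeffding, the Weierstrass approximation theorem and, in Subsection 6.2, basic formulas for Poisson processes. Section 2 deals with the landscape and Section 3 with the jump chain. Section 4 proves Proposition 1.3 and the inversion lemma. Sections 5 and 6 complete the proof of Theorem 1.2.

## 2. Averages over the landscape.

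**Lemma 2.1.** *(i) On each scale of Definition 1.1, $\alpha_n\to\sqrt{2\varepsilon\log2}/\beta$.*

*(ii) Let $\alpha_n\to\alpha\in(0,1)$. If $F$ is measurable and $0\le F(v)\le c\min(1,v)$ for some constant $c$, then*
$$b_n\,\mathbb EF(\gamma_n)\to\int_0^\infty F(v)\,\alpha v^{-1-\alpha}\,dv .$$

**Lemma 2.2.** *If $\alpha_n\to\alpha\in[0,\infty)$, then for all $\lambda,s>0$,*
$$\frac{\mathbb E[q\varphi]}{\mathbb Eq}\to\int_0^\infty\lambda e^{-\lambda t}\,\mathrm{Asl}_\alpha\big(\tfrac t{t+s}\big)\,dt .$$

Both proofs use the exact law of $\gamma_n(x)$. Its logarithm is Gaussian with mean $-\log r_n$ and variance $\beta^2n$. Hence its density on $(0,\infty)$ is proportional to
$$
w_n(v)=v^{-1-\alpha_n}\exp\Big(-\frac{(\log v)^2}{2\beta^2n}\Big).
$$
We have $w_n(v)\le v^{-1-\alpha_n}$, and $w_n(v)\to v^{-1-\alpha}$ if $\alpha_n\to\alpha$.

**Proof of Lemma 2.1:** (i) The number $1/b_n$ is the standard Gaussian tail at $B_n=\alpha_n\beta\sqrt n$. Since $b_n\to\infty$, we have $B_n\to\infty$ and $B_n^2\sim2\log b_n$, which gives the claim.

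(ii) We have $b_n\mathbb EF(\gamma_n)=\int_0^\infty Fw_n\big/\int_1^\infty w_n$. For large $n$, $\alpha_n$ lies in a fixed interval $[a,a']\subset(0,1)$, so that $w_n(v)\le v^{-1-a}+v^{-1-a'}$. Dominated convergence applies to both integrals. $\square$

**Proof of Lemma 2.2:** The ratio equals $\int q_\lambda\varphi_sw_n\big/\int q_\lambda w_n$.

Let first $0<\alpha<1$, and put $m(u)=\frac{\sin\pi\alpha}{\pi}\frac{u^{-\alpha}}{1+u}$. The substitution $x=1/(1+u)$ gives
$$\int_\rho^\infty m(u)\,du=\mathrm{Asl}_\alpha\big(\tfrac1{1+\rho}\big).$$
In particular $m$ is a probability density. By Lemma 2.1(ii) and the substitution $u=\lambda v$, the ratio tends to
$$
\int_0^\infty m(u)\,e^{-\lambda s/u}\,du
=\int_0^\infty m(u)\int_{s/u}^\infty\lambda e^{-\lambda t}\,dt\,du
=\int_0^\infty\lambda e^{-\lambda t}\int_{s/t}^\infty m(u)\,du\,dt,
$$
as claimed.

If $\alpha=0$ or $\alpha\ge1$, then $\int q_\lambda(v)v^{-1-\alpha}dv=\infty$, so $\int q_\lambda w_n\to\infty$ by Fatou's lemma. For $\alpha\ge1$, the numerator is at most $\int e^{-s/v}v^{-1-\alpha_n}dv=\Gamma(\alpha_n)s^{-\alpha_n}$. This stays bounded, so the ratio tends to $0$. For $\alpha=0$,
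$$\int q_\lambda(1-\varphi_s)w_n\le\int_0^\infty\min(\lambda v,s/v)\,v^{-1-\alpha_n}\,dv$$
stays bounded, so the ratio tends to $1$. $\square$

## 3. The jump chain: a moment estimate.

The following lemma is the only place where the structure of the cube matters.

**Lemma 3.1.** *There is an absolute constant $c_0$ such that, for independent and identically distributed variables $q(x)\in[0,1]$, $x\in\mathcal V_n$,*
$$\mathbb E\langle q\,(Kq)^4\rangle\le c_0\,n^{-2}\,\mathbb Eq .$$

**Proof:** The functions $\chi_S(x)=\prod_{i\in S}x_i$, $S\subset\{1,\dots,n\}$, form an orthonormal basis of $L^2(\pi_n)$, and $P\chi_S=(1-2|S|/n)\chi_S$. Hence $K\chi_S=\frac{n-2|S|}{2|S|}\chi_S$ for $S\ne\emptyset$. Since $\chi_S^2=1$, for every $x$,
$$
\kappa_n:=\sum_yK(x,y)^2=2^{-n}\sum_{j=1}^n\binom nj\Big(\frac{n-2j}{2j}\Big)^2\le\frac4n+n^2e^{-n/8}=O(1/n).
$$
For the terms with $j\ge n/4$ we used $2^{-n}\sum_j\binom nj(n-2j)^2=n$. For the others we used Hoeffding's bound $2^{-n}\sum_{j<n/4}\binom nj\le e^{-n/8}$.

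Put $\xi=q-\mathbb Eq$. As $K1=0$, we have $Kq(x)=K(x,x)\xi(x)+R$, where $R=\sum_{y\ne x}K(x,y)\xi(y)$ is independent of $q(x)$. The $\xi(y)$ are independent, centred and bounded by $1$ in absolute value. Expanding the fourth power therefore gives $\mathbb ER^4\le3\kappa_n^2$. Also $(K(x,x)\xi(x))^4\le\kappa_n^2$. Using $(a+b)^4\le8(a^4+b^4)$, we get
$$\mathbb E\big[q(x)\,(Kq(x))^4\big]\le32\,\kappa_n^2\,\mathbb Eq .$$
Now average over $x$. $\square$

## 4. Comparison with the complete graph and inversion.

**Proof of Proposition 1.3:** Let $f_t$ be the density of the law of $X_n(r_nt)$ with respect to $\pi_n$, so that $f=\int_0^\infty\lambda e^{-\lambda t}f_t\,dt$. Since $P$ is symmetric, the forward equation reads $\partial_tf_t=(P-I)(f_t/\gamma_n)$, with $f_0=1$. Multiplying by $e^{-\lambda t}$ and integrating gives
$$(I-P)\frac f{\lambda\gamma_n}=1-f .$$
The right side has mean zero, so (1.4) yields $f/(\lambda\gamma_n)=\text{const}-f-Kf$. Because $1/q=1+1/(\lambda\gamma_n)$, this says that
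$$
\frac fq+Kf\quad\text{is constant on }\mathcal V_n .
\tag{4.1}
$$

Put $g=f-q/\langle q\rangle$, so that $\langle g\rangle=0$. By (4.1), the function $g/q+Kg+Kq/\langle q\rangle$ is constant. Multiplying it by $g$ and averaging, we obtain
$$
\langle g^2/q\rangle+\langle g\,Kg\rangle=-\frac{\langle g\,Kq\rangle}{\langle q\rangle}.
\tag{4.2}
$$
The eigenvalues of $P$ lie in $[-1,1]$, so those of $K$ are at least $-\frac12$. As $q\le1$, the left side of (4.2) is at least $\frac12\langle g^2/q\rangle$. By Cauchy–Schwarz, the right side is at most $\langle g^2/q\rangle^{1/2}\langle q(Kq)^2\rangle^{1/2}/\langle q\rangle$. Hence
$$\langle g^2/q\rangle\le\frac{4\langle q(Kq)^2\rangle}{\langle q\rangle^2}.$$
Cauchy–Schwarz also gives $\langle|g|\rangle^2\le\langle q\rangle\langle g^2/q\rangle$, and (1.5) follows. $\square$

We record the form in which (1.5) will be used. Since $0\le\varphi\le1$ and $\langle g\rangle=0$, we have $|\langle g\varphi\rangle|\le\frac12\langle|g|\rangle$. Moreover $\langle q(Kq)^2\rangle^2\le\langle q\rangle\langle q(Kq)^4\rangle$. Thus
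$$
\Big|\hat{\mathcal C}_n(\lambda,s)-\frac{\langle q\varphi\rangle}{\langle q\rangle}\Big|^4\le Z_n\,\frac{\mathbb Eq}{\langle q\rangle},
\qquad Z_n:=\frac{\langle q(Kq)^4\rangle}{\mathbb Eq}.
\tag{4.3}
$$
Lemma 3.1 gives $\sum_n\mathbb EZ_n<\infty$. So, for every $\lambda$ and whatever the scale,
$$
Z_n\to0\qquad\mathbb P\text{-almost surely.}
\tag{4.4}
$$

The next lemma takes us back from exponential to fixed times.

**Lemma 4.1.** *Fix $s>0$ and let $c:(0,\infty)\to[0,1]$ be continuous.*

*(i) If, for a given sequence of landscapes, $\hat{\mathcal C}_n(\lambda,s)\to\hat c(\lambda)$ for all integers $\lambda\ge1$, then $\mathcal C_n(t,s)\to c(t)$ for all $t>0$.*

*(ii) If $c$ is random and these transforms converge jointly in law, then $\mathcal C_n(t,s)\to c(t)$ in law for all $t>0$.*

**Proof:** Write $c_n=\mathcal C_n(\cdot,s)$. For $t,h\ge0$,
$$c_n(t+h)\ge\mathcal C_n(t,s+h)\ge c_n(t)-h/s .$$
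The first inequality is an inclusion of events. The second follows from (1.1) and $|\partial_se^{-s/v}|\le1/s$. Consequently, for $0<h<t$,
$$\frac1h\int_{t-h}^tc_n-\frac hs\le c_n(t)\le\frac1h\int_t^{t+h}c_n+\frac hs .$$

The functions $u\mapsto e^{-\lambda u}$, $\lambda=1,2,\dots$, span a dense subspace of $L^1(0,\infty)$. Indeed, the substitution $x=e^{-u}$ turns this into the density of polynomials in $L^1(0,1)$. Choose $p_h^-$ and $p_h^+$ in this span, within $L^1$-distance $h$ of $h^{-1}\mathbf 1_{[t-h,t]}$ and $h^{-1}\mathbf 1_{[t,t+h]}$ respectively. Set
$$\ell_h^\pm(c)=\int_0^\infty p_h^\pm\,c\ \pm\ (h+h/s).$$
Since $0\le c_n\le1$,
$$
\ell_h^-(c_n)\le c_n(t)\le\ell_h^+(c_n).
\tag{4.5}
$$
Each bound is a fixed affine function of finitely many $\hat c_n(\lambda)$, so it converges to $\ell^\pm_h(c)$ as $n\to\infty$. By continuity of $c$, both limits tend to $c(t)$ as $h\to0$. This proves (i).

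For (ii), apply a bounded continuous increasing function to (4.5), take expectations, and pass to the same two limits. Such functions determine convergence in law. $\square$

## 5. Short and intermediate scales.

We use Bernstein's inequality in the following form. If $Y_1,\dots,Y_N\in[0,1]$ are independent and identically distributed with mean at most $m$, then for $0<\delta\le1$,
$$\mathbb P\Big(\Big|\frac1N\sum_iY_i-\mathbb EY_1\Big|>\delta m\Big)\le2e^{-\delta^2Nm/3}.$$

**Proof of Proposition 1.4:** Assume (1.7) first. Fix an integer $\lambda\ge1$ and a rational $s>0$. Since $q_\lambda\ge\frac12$ on $[1,\infty)$, we have $2^n\mathbb Eq\ge M_n/2$. For $Y=q$ and for $Y=q\varphi$, Bernstein's inequality with $m=\mathbb Eq$ gives
$$\mathbb P\big(|\langle Y\rangle-\mathbb EY|>\delta\,\mathbb Eq\big)\le2e^{-\delta^2M_n/6}.$$
By (1.7) and the Borel–Cantelli lemma, almost surely,
$$\frac{\langle q\rangle}{\mathbb Eq}\to1,\qquad\frac{\langle q\varphi\rangle-\mathbb E[q\varphi]}{\mathbb Eq}\to0 .$$
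Together with (4.3), (4.4) and Lemma 2.2, this shows that almost surely
$$\hat{\mathcal C}_n(\lambda,s)\to\int_0^\infty\lambda e^{-\lambda t}\,\mathrm{Asl}_\alpha\big(\tfrac t{t+s}\big)\,dt .$$

There are countably many pairs $(\lambda,s)$, so one event of probability one serves for all of them. On this event Lemma 4.1(i) gives (1.6) for all $t>0$ and all rational $s>0$. It extends to all $s>0$, because $\mathcal C_n(t,s)$ is monotone in $s$ and the limit is continuous in $s$.

If we only know that $M_n\to\infty$, then every subsequence has a further subsequence $(n_k)$ with $M_{n_k}\ge k$. Along it (1.7) holds, and so (1.6) holds almost surely. This implies convergence in probability. $\square$

**Proof of Assertions (i) and (ii) of Theorem 1.2:** On short and intermediate scales $M_n\to\infty$, and $\alpha_n\to\alpha$ by Lemma 2.1(i). Condition (1.7) holds as soon as $M_n/\log n\to\infty$. This is the extra hypothesis in (ii), and it is automatic on short scales. Apply Proposition 1.4 with $s=\rho t$. $\square$

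## 6. Extreme scales.

In this section $r_n$ is extreme and $\beta>\sqrt{2\log2}$. Thus $\alpha_n\to\alpha\in(0,1)$ and $M_n\to1/\varepsilon'$.

### 6.1. The small time limit.

When $t$ tends to $0$ slowly with $n$, the scale $tr_n$ is intermediate. For this reason (1.3) follows from Proposition 1.4.

**Proof of (1.3):** Suppose that (1.3) fails for some $\rho$ and $\delta$. Then there are $\eta>0$ and $t_k\downarrow0$ such that, for each $k$,
$$
\mathbb P\Big(\big|\mathcal C_n(t_k,\rho t_k)-\mathrm{Asl}_\alpha\big(\tfrac1{1+\rho}\big)\big|>\delta\Big)>\eta
\tag{6.1}
$$
for infinitely many $n$. By Lemma 2.1(ii), $2^n\mathbb P(\gamma_n\ge t_k)\to t_k^{-\alpha}/\varepsilon'$ as $n\to\infty$. We can therefore choose $n_1<n_2<\cdots$ such that (6.1) holds for $n=n_k$ and
$$n_k\ge k\,|\log t_k|,\qquad 2^{n_k}\,\mathbb P(\gamma_{n_k}\ge t_k)\ge t_k^{-\alpha}/2 .$$

Consider the scale $r'_{n_k}=t_kr_{n_k}$, and mark the associated quantities with a prime. The two inequalities give $\alpha'_{n_k}\to\alpha$ and $M'_{n_k}\to\infty$. By Proposition 1.4,
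$$\mathcal C_{n_k}(t_k,\rho t_k)=\mathcal C'_{n_k}(1,\rho)\to\mathrm{Asl}_\alpha\big(\tfrac1{1+\rho}\big)$$
in probability. This contradicts (6.1). $\square$

### 6.2. The limit at fixed times.

Let $\{v_k\}$ be a Poisson point process on $(0,\infty)$ with intensity $\alpha v^{-1-\alpha}dv/\varepsilon'$. Almost surely it has infinitely many points and, since $\alpha<1$, $\sum_kv_k<\infty$.

Given these points, let $S$ be the sum over $k$ of independent compound Poisson processes of rate one, the $k$-th having exponential jumps of mean $v_k$. Up to normalization, this is the subordinator $S^{ext}$ of [G]. We need it only to exhibit a continuous function with the right transform. Write $Q$ for its law and set
$$
U(dy)=\int_0^\infty Q(S(a)\in dy)\,da,\qquad
\mathcal C_\infty(t,s)=\int_{[0,t]}\sum_ke^{-(t+s-y)/v_k}\,U(dy).
\tag{6.2}
$$

**Lemma 6.1.** *Almost surely, for each $s>0$, the function $\mathcal C_\infty(\cdot,s)$ is continuous, takes values in $[0,1]$, and satisfies*
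$$\hat{\mathcal C}_\infty(\lambda,s)=\frac{\sum_kq_\lambda(v_k)\varphi_s(v_k)}{\sum_kq_\lambda(v_k)},\qquad\lambda>0 .$$

**Proof:** The Laplace transform of $S(a)$ is $\exp(-a\sum_kq_\lambda(v_k))$. Hence $\int e^{-\lambda y}U(dy)=1/\sum_kq_\lambda(v_k)$, and $U$ is locally finite. The formula for $\hat{\mathcal C}_\infty$ follows, because (6.2) is a convolution and
$$\int_0^\infty\lambda e^{-\lambda t}e^{-(t+s)/v}\,dt=q_\lambda(v)\varphi_s(v).$$

By the compensation formula, $\mathcal C_\infty(t,s)$ is the mean number of jumps of $S$ from $[0,t]$ to $(t+s,\infty)$. There is at most one such jump, so $\mathcal C_\infty\le1$.

For $a>0$, at least one of the infinitely many processes jumps before time $a$. Conditionally on the numbers of jumps, $S(a)$ thus has an independent exponential summand. So the law of $S(a)$ has no atoms, and neither has $U$. Since $u\mapsto\sum_ke^{-u/v_k}$ is bounded and continuous on $[s,\infty)$, continuity in $t$ follows by dominated convergence. $\square$

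**Proof of Assertion (iii) of Theorem 1.2:** Let $F$ be as in Lemma 2.1(ii). Applying that lemma to $1-e^{-F}$, we get
$$
\mathbb E\,e^{-\sum_xF(\gamma_n(x))}=\Big(1-\mathbb E\big[1-e^{-F(\gamma_n)}\big]\Big)^{2^n}
\to\exp\Big(-\frac1{\varepsilon'}\int_0^\infty(1-e^{-F(v)})\,\alpha v^{-1-\alpha}\,dv\Big).
$$
The limit is the expectation of $e^{-\sum_kF(v_k)}$. The admissible functions $F$ are closed under nonnegative linear combinations. Hence any finite family of sums $\sum_xF(\gamma_n(x))$ converges jointly in law to the corresponding sums $\sum_kF(v_k)$. This applies to $F=q_\lambda$ and $F=q_\lambda\varphi_s$.

In particular $2^n\langle q\rangle$ converges in law to a strictly positive variable, while $2^n\mathbb Eq$ has a finite limit by Lemma 2.1(ii). So $\mathbb Eq/\langle q\rangle$ is tight, and by (4.4) the right side of (4.3) tends to $0$ in probability. In view of Lemma 6.1,
$$\hat{\mathcal C}_n(\lambda,s)\to\hat{\mathcal C}_\infty(\lambda,s)\qquad\text{jointly in law for }\lambda=1,2,\dots$$
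Lemma 4.1(ii) now shows that $\mathcal C_n(t,s)\to\mathcal C_\infty(t,s)$ in law.

Finally, put $A=\mathrm{Asl}_\alpha(\frac1{1+\rho})$. Convergence in law gives
$$\mathbb P\big(|\mathcal C_\infty(t,\rho t)-A|>\delta\big)\le\liminf_{n\to\infty}\mathbb P\big(|\mathcal C_n(t,\rho t)-A|>\delta\big),$$
and the right side tends to $0$ as $t\to0$ by (1.3). This completes the proof of Theorem 1.2. $\square$
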